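\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Nonexistence for the Broadwell model]{On the nonexistence of solutions to the three-dimensional Broadwell model with data of finite entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Discrete velocity models replace the Boltzmann equation by a semilinear hyperbolic system with the same conservation laws and the same entropy inequality. The six-velocity gas of Broadwell is the classical example. For the Boltzmann equation, the natural bounds on the initial state yield a global renormalized solution. We prove that this is false for the Broadwell model in three dimensions. There is a compactly supported datum, belonging to $L^p$ for all $p<2$, for which no locally conservative renormalized solution and no distributional solution exists on any time interval. Such data are dense, and the result extends to the fourteen-velocity model of Cabannes and to face-centred cubic lattice models.
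\end{abstract}

\keywords{Broadwell model, discrete Boltzmann equation, renormalized solutions, nonexistence}
\subjclass{35A01, 35L60, 35Q20, 82C40}

\maketitle

\section{Introduction}

We study the Cauchy problem for the gas of Broadwell~\cite{Br} and ask whether bounds on the initial mass and entropy guarantee that a solution exists. The particles move in $\R^3$ with the velocities $\pm e_1,\pm e_2,\pm e_3$. Their densities $f_j^\pm\ge0$ satisfy
\begin{equation}\label{B}
\p_tf_j^\pm\pm\p_{x_j}f_j^\pm=S_j-2q_j,\qquad q_j:=f_j^+f_j^-,\qquad S_j:=\sum_{l\ne j}q_l .
\end{equation}
A collision turns one pair of opposite velocities into another. Hence mass and momentum are conserved locally,
\begin{equation}\label{cons}
\sum_{j,\pm}(\p_t\pm\p_{x_j})f_j^\pm=0,\qquad
\p_t(f_j^+-f_j^-)+\p_{x_j}(f_j^++f_j^-)=0\quad(j=1,2,3),
\end{equation}
and the energy is a multiple of the mass. Formally, we also have the entropy identity
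$$
\frac{\mathrm d}{\mathrm dt}\sum_{j,\pm}\int f_j^\pm\ln f_j^\pm\dd x=-\sum_{j<l}\int(q_j-q_l)\ln\frac{q_j}{q_l}\dd x\le0 .
$$

From the corresponding bounds for the Boltzmann equation, DiPerna and Lions~\cite{DL} constructed global renormalized solutions. Their compactness comes from velocity averaging~\cite{GLPS}, which is unavailable for finitely many velocities. One may still hope that compactness of the initial data propagates in time and leads to an existence theorem for \eqref{B}. We show that no such theorem holds, even locally in time.

Our datum consists of infinitely many layers of thin beams which accumulate at a segment. The layers collide one after another, and there is no first layer. Each reads a function of the position along the segment from the particles scattered by its predecessor, transforms it, and passes it on with a much larger mass. Together, the layers create oscillations at their own scale if none are present, and otherwise preserve the existing ones. The transmitted function would therefore have to oscillate at all small scales, which measurability forbids. Section~\ref{S:2} fixes the notation, Section~\ref{S:3} contains the construction, and Section~\ref{S:4} treats dense sets of data and other models. A technical lemma is proved in Appendix~\ref{AP}.

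Let us review what is known; see \cite{PI} for a survey. Bounded data have bounded local solutions. In one space dimension there is a global theory for large data, due among others to Tartar~\cite{Ta}, Beale~\cite{Be} and Bony~\cite{Bo1}. In several dimensions, global solutions exist for suitably small data \cite{Ka,Bo2}, and Bressan and Fonte~\cite{BF} excluded self-similar blow-up for the planar four-velocity model. For large data, Arkeryd and Nouri solved stationary problems in the plane \cite{AN1,AN2}. Their compactness argument in \cite{AN2} uses that two interacting velocities span the space of independent variables. The preprint \cite{AN3} announces global mild solutions of the evolutionary problem in any dimension, for data with finite mass, entropy and entropy production. Our datum has these three properties, so for \eqref{B} the announced statement cannot hold within the class of Definition~\ref{D}. For continuous velocities, recent ill-posedness results concern continuous dependence~\cite{CGSZ} and uniqueness~\cite{OA}. We are not aware of a published nonexistence result for the Broadwell model.

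The proof uses several older ideas. Controlling integrals along characteristics by a conservation law is standard in one dimension \cite{Ta,Be}. The logarithmic substitution which solves the annihilation of two beams goes back to Hasimoto~\cite{Ha}. Collisions were used as logical gates by Fredkin and Toffoli~\cite{FT}, and an infinite cascade of scales was used to prove ill-posedness by Bressan~\cite{Bre}. The logic of our recursion resembles Benardete's paradox~\cite{Ben}, in which each agent of a sequence without a first member acts only if no earlier agent has acted.

The main difficulty is that we cannot adapt the velocities or the collision rates, and that we must control every hypothetical solution, although it is merely integrable. The new ingredient is the trace inequality \eqref{trace}. It shows that almost all particles scattered out of a thin bounded beam escape, however singular the rest of the gas is. This gives lower bounds which account for nearly all the mass, and conservation of mass turns them into two-sided estimates.

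Informally, the result reads as follows. The precise statements are Theorems~\ref{T1} and~\ref{T2}.

\begin{thm*}
For every $p\in[1,2)$, the initial data for which \eqref{B}--\eqref{cons} has no solution on any time interval are dense among the nonnegative functions in $L^p$.
\end{thm*}

A nonexistence theorem is only as strong as its notion of solution is weak. We require \eqref{B} along almost every characteristic, the conservation laws \eqref{cons}, and continuity in time with values in $L^1_{\rm loc}$. We do not require an entropy inequality or space-time integrability of the collision terms. The laws \eqref{cons} are linear, so they hold for every weak limit of conservative approximations. Our datum is unbounded, and we make no claim about the global continuation of solutions with bounded data.

\section{Preliminaries}\label{S:2}

We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$ with $C$ independent of the indices $n,k$ used below, and $X\approx Y$ if $X\lesssim Y\lesssim X$. We put $r_\pm:=\max\{\pm r,0\}$ and
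$$
\Theta(r):=\min\{2,\max\{1,r\}\},\qquad \kappa(r):=\frac{e^r}{(1+e^r)^2}.
$$
The function $\kappa$ is even, $\kappa(r)\le e^{-|r|}$, and $\int_\R\kappa=1$. The symbol $\|\cdot\|$ denotes the $L^1$ norm in all variables under consideration.

\begin{defn}\label{D}
A \emph{solution} on $[0,T]$ with datum $f_0$ is a nonnegative function $f\in C([0,T];L^1_{\rm loc}(\R^3;\R^6))$ with the following properties. It satisfies \eqref{cons} in the sense of distributions. For almost every $x$, the functions $S_j$ and $q_j$ are integrable along $t\mapsto(t,x\pm te_j)$, and
$$
f_j^\pm(t,x\pm te_j)=f_{0,j}^\pm(x)+\int_0^t(S_j-2q_j)(t',x\pm t'e_j)\dd t' .
$$
\end{defn}

Nonnegative distributional solutions with $q_j\in L^1_{\rm loc}([0,T]\times\R^3)$ are solutions in this sense. The integral identity also holds for renormalized solutions. Indeed, for them $\ln(1+f_j^\pm)$ is absolutely continuous along almost every characteristic, with derivative $(S_j-2q_j)/(1+f_j^\pm)$. If the entropy is locally bounded, continuity in time follows from the integral identity and Vitali's theorem. Since the mass flux is bounded by the mass density, a solution which vanishes initially on a ball $B(x,r)$ vanishes on $B(x,r-t)$ at time $t$.

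A \emph{$j$-line} is a line parallel to $e_j$, and a \emph{line} is a $j$-line for some $j$. We denote by $\mathrm d\ell$ the sum of the two-dimensional Lebesgue measures on the three families of lines. On a fixed $j$-line we use a coordinate $s=x_j+\text{const}$ and omit the index $j$. Null sets of lines are always disregarded.

Let $f$ be a solution with compactly supported datum. By Lemma~\ref{LA}, each line carries a continuous \emph{potential} $U\ge0$, defined for $t<T$, such that
\begin{equation}\label{U}
\begin{gathered}
U(0,s)=\int_s^\infty f_0^++\int_{-\infty}^sf_0^-,\qquad \p_tU=f^++f^-,\qquad\p_sU=f^--f^+,\\
(\p_t\pm\p_s)(e^Uf^\pm)=e^US .
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{mono}
U(t',s')\ge U(t,s)\qquad\text{if }|s'-s|\le t'-t .
\end{equation}

\section{Nonexistence for the Broadwell model}\label{S:3}

We begin with the precise form of the main result.

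\begin{thm}\label{T1}
There is a nonnegative, compactly supported $f_0\in\bigcap_{1\le p<2}L^p(\R^3;\R^6)$ for which no solution exists on $[0,T]$ for any $T>0$. The datum is bounded outside every neighbourhood of the segment $\{z(1,1,1):0\le z\le1\}$ and satisfies $f_{0,j}^+f_{0,j}^-=0$ for $j=1,2,3$.
\end{thm}

The proof occupies the remainder of this section. We first prove two estimates valid for all solutions and exhibit a recursion without solutions. We then construct $f_0$ and show that a solution of the Cauchy problem would solve the recursion.

\subsection{Auxiliary estimates on a single line}

The first lemma describes the collision of two beams in the presence of arbitrary other particles. Fix a line, a number $L>0$, and null coordinates $\xi=t-s+\text{const}$, $\eta=t+s+\text{const}$, such that the square $\square:=\{0\le\xi,\eta\le L\}$ lies in $\{0<t<T\}$. We start the characteristics $\xi=\text{const}\in[0,L]$ on a horizontal or vertical segment contained in $\{\eta\le0\}$. We start the characteristics $\eta=\text{const}\in[0,L]$ on a segment of $\{t=0\}$ contained in $\{\xi\le0\}$.

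Let $A(\xi)$ and $B(\eta)$ be the values of $U$ on the two segments. We assume that $B(0)=0$ and that $B'=f^-$ on the second segment. Let $\gamma(\xi)$ satisfy $0\le\gamma\le\min\{f^+,A'\}$ on the first segment. The beam particles which have not yet collided have the densities
$$
\hat f^+:=\gamma e^{A-U},\qquad \hat f^-:=B'e^{B-U}.
$$
Here $\hat f^+$ is defined from the starting segment up to $\eta=L$, and $\hat f^-$ up to $\xi=L$. Both are extended by zero. By \eqref{U}, we have $\hat f^\pm\le f^\pm$. We set
$$
G:=\hat f^+f^-+f^+\hat f^--\hat f^+\hat f^-,\qquad G^0:=\gamma B'\kappa(A-B)\one_\square,
$$
so that $\hat f^+\hat f^-\le G\le f^+f^-$, and
$$
Y:=\|\hat f^+(f^--\hat f^-)\|,\qquad \Lambda:=1+A(0)+|A(L)-B(L)|+\int_0^L(A'-\gamma).
$$
The norms refer to $\mathrm dt\,\mathrm ds=\frac12\mathrm d\xi\,\mathrm d\eta$.

\begin{lem}\label{L1}
In this setting,
\begin{gather}
\|f^+\hat f^-\|\ge\tfrac12(B(L)-\Lambda),\qquad \|G\|=\|f^+\hat f^-\|+Y\le\tfrac12\Big(B(L)+\int_0^L\gamma\Big),\label{low}\\
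\|G-\hat f^+\hat f^-\|+\|G-G^0\|\lesssim\Lambda+Y.\label{close}
\end{gather}
Moreover, for every fixed $s$ and every time interval $I$,
\begin{equation}\label{trace}
\int_I\hat f^+f^-\dd t\le\|\gamma\|_\infty\big(1+\osc_IA\big),\qquad
\int_If^+\hat f^-\dd t\le\|B'\|_\infty\big(1+\osc_IB\big),
\end{equation}
where the oscillations are taken over the values of $\xi,\eta\in[0,L]$ attained on $I\times\{s\}$.
\end{lem}

\begin{proof}
We have $(\p_t-\p_s)\hat f^-=-2f^+\hat f^-$. By \eqref{mono}, $U\ge\max\{A,B\}$ on $\square$. Therefore
$$
0\le B(L)-2\|f^+\hat f^-\|\le\int_0^LB'\min\{1,e^{B-A(L)}\}\dd\eta\le\Lambda .
$$
In the same way, $0\le\int\gamma-2\|\hat f^+f^-\|\le\Lambda$. This proves \eqref{low}, and also
\begin{equation}\label{cc}
2\|\hat f^+\hat f^-\|\ge\int_0^L\gamma-\Lambda-2Y\ge B(L)-2\Lambda-2Y .
\end{equation}
Since $\|G\|\le\frac12B(L)+Y$, the first term in \eqref{close} is bounded as claimed.

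On $\square$ we have $\p_\xi e^U=f^+e^U\ge\gamma e^A$. Hence $e^U\ge e^B+(1-\zeta)e^A$, where
$$
\zeta(\xi):=e^{A(0)-A(\xi)}+\int_0^\xi(A'-\gamma)(\xi')e^{A(\xi')-A(\xi)}\dd\xi'\in[0,1].
$$
By Fubini's theorem, $\int A'\zeta\le\Lambda$. Using $e^U\ge\frac12(e^A+e^B)$ where $\zeta>\frac12$, we obtain $\hat f^+\hat f^-\le(1+C\zeta)G^0$. As $\int B'\kappa(A-B)\dd\eta\le1$, it follows that
$$
\|(\hat f^+\hat f^--G^0)_+\|\lesssim\Lambda,\qquad 2\|G^0\|\le\int_0^L\gamma .
$$
Together with \eqref{cc}, this gives $\|\hat f^+\hat f^--G^0\|\lesssim\Lambda+Y$ and completes the proof of \eqref{close}.

Finally, on the domain of $\hat f^+$ we have $e^{A-U}\le1$ and
$$
e^{A-U}f^-\le e^{A-U}\p_tU=A'e^{A-U}-\p_te^{A-U}.
$$
Integration in time yields the first inequality in \eqref{trace}. The second is symmetric.
\end{proof}

Particles scattered on one line enter the gain term $S$ of the lines crossing it. The next lemma shows that they raise the potential there by almost their full number.

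\begin{lem}\label{L2}
On a line, let $0\le G\le S$ be supported in $[t_a,t_b]\times[s_0-W,s_0]$. Assume that the integral of $G$ over every time strip of duration $3W$ is at most $\frac12$. Put
$$
V(t):=U(t,s_0),\qquad g(t):=\int G(t-s_0+s,s)\dd s,\qquad Z:=\int g(t)\int_{t-2W}^tg(t')\dd t'\dd t .
$$
If $[t_a-2W,t_b+W]\subset[t_-,t_+]\subset[0,T)$, then
\begin{gather}
V(t_+)-V(t_-)=\|G\|-Z+X\qquad\text{with some }X\ge0,\label{esc}\\
\int_{t_-}^{t_+}|V'-g|+\big(g-f^+(\cdot,s_0)\big)_+\dd t\lesssim X+Z.\label{esc2}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{mono}, $U\ge V(t-2W)$ at all points which contribute to $g(t)$. Thus \eqref{U} gives $f^+(t,s_0)\ge g(t)e^{V(t-2W)-V(t)}$. Let $D^\pm:=\int_{t_-}^{t_+}(V'-g)_\pm$. We have $V'\ge f^+(\cdot,s_0)$, and the integral of $g$ over any interval of length $2W$ is at most $\frac12$. Therefore
$$
D^-\le\int\big(g-f^+(\cdot,s_0)\big)_+\le\int g(t)\int_{t-2W}^tV'\le Z+\tfrac12D^+ .
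$$
Since $\int g=\|G\|$, we have $X=D^+-D^-+Z\ge\frac12D^+$. Both claims follow.
\end{proof}

\subsection{A recursion without solutions}\label{rec}

For $k\ge16$ put $\delta_k:=4^{-k}$ and $c_k:=\frac18-\frac1k$, and let $\beta:=\frac1{100}$. Let $h_k>0$ and positive integers $J_k$ satisfy
\begin{equation}\label{hk}
h_k\lesssim\delta_k,\qquad J_kh_k\lesssim\delta_kh_{k-1}.
\end{equation}
The intervals $[\nu h_k,(\nu+1)h_k)$, $\nu\in\mathbb Z$, are called \emph{$k$-blocks}. The operator $\Pi_k$ replaces a function by its means over the $k$-blocks, and $K_kv(z):=\Pi_kv(z-J_kh_k)$. Let $\vartheta_k$ increase affinely from $c_k$ to $c_{k+1}$ on the first quarter of each $k$-block, and let it equal $-1$ elsewhere. Finally, set
$$
F_k[v]:=\beta(K_kv-\vartheta_k)-v .
$$

\begin{lem}\label{L3}
There is no sequence of measurable functions $v_k:\R\to[0,1]$, vanishing outside $[0,1]$, such that for all large $k$
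\begin{equation}\label{recursion}
\big\|1+v_{k-1}-\Theta\big(1+\delta_k^{-2}F_k[v_k]\big)\big\|_{L^1(0,1)}\lesssim\delta_k^2 .
\end{equation}
\end{lem}

\begin{proof}
Suppose there is one. All sets and norms below are restricted to $[0,1]$. We replace each $v_{k-1}$ by $\Theta(1+\delta_k^{-2}F_k[v_k])-1$, computed from the original sequence. This changes $F_k[v_k]$ by $O(\delta_k^2)$ in $L^1$. Hence, outside a set of measure $O(\delta_k)$, the new sequence satisfies $v_{k-1}=1$ where $F_k[v_k]>\delta_k$, and $v_{k-1}=0$ where $F_k[v_k]<-\delta_k$.

The function $K_kv_k$ is constant on each $k$-block. Thus the set where $\beta|K_kv_k-\vartheta_k|\le\delta_k$ has measure $O(k^2\delta_k)$. Put $\mathcal W_k:=\{K_kv_k<\vartheta_k\}$. Outside a set $\mathcal E_k$ of measure $O(k^2\delta_k)$, we then have
\begin{equation}\label{rule}
v_{k-1}=0\ \text{ on }\mathcal W_k\cup\{v_k>3\beta\},\qquad v_{k-1}=1\ \text{ on }\{v_k=0\}\setminus\mathcal W_k .
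\end{equation}

We first show that the set $\mathcal N_k:=\{0<v_k<1\}$ is small. By \eqref{rule},
\begin{equation}\label{incl}
\mathcal N_{k-1}\setminus\mathcal E_k\subset\big(\mathcal N_k\cap\{v_k\le3\beta\}\big)\setminus\mathcal W_k .
\end{equation}
Consequently, $|\mathcal N_{k-1}\triangle\mathcal N_k|\le2|\mathcal E_k|+|\mathcal N_k|-|\mathcal N_{k-1}|$ is summable, and $\one_{\mathcal N_k}\to\one_{\mathcal N}$ in $L^1$ for some set $\mathcal N$. Again by \eqref{incl}, both $|\mathcal N\cap\mathcal W_k|$ and $|\mathcal N\cap\{v_k>3\beta\}|$ tend to zero. In particular, $v_k\le3\beta+\one_{[0,1]\setminus\mathcal N}$ up to an error which vanishes in $L^1$. The operators $K_k$ are contractions in $L^1$ and converge strongly to the identity, so $(K_kv_k-3\beta)_+\to0$ in $L^1(\mathcal N)$. Since $3\beta<\frac1{16}\le c_k$, the set $\mathcal W_k$ contains, up to measure $o(1)$, all points of $\mathcal N$ lying in first quarters of $k$-blocks. Hence $|\mathcal N\cap\mathcal W_k|\to|\mathcal N|/4$, and $|\mathcal N|=0$. It follows that $|\mathcal N_k|\le\sum_{k'>k}|\mathcal E_{k'}|\lesssim k^2\delta_k$. By \eqref{rule},
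\begin{equation}\label{rule2}
\|1-v_{k-1}-v_k^*\|\lesssim k^2\delta_k,\qquad\text{where } v_k^*:=\max\{v_k,\one_{\mathcal W_k}\}.
\end{equation}

Next we bound the block means. Let $m_\nu$ and $m^*_\nu$ be the means of $v_k$ and $v_k^*$ over the $\nu$-th $k$-block. For a block inside $[0,1]$ we have $m_\nu^*\ge m_\nu$, and $m^*_\nu\ge\frac14\ge2c_k$ if $m_{\nu-J_k}\le c_k$. Checking the four cases gives the first of the inequalities
$$
c_k+c_k\big(\one_{\{m_{\nu-J_k}\le c_k\}}-\one_{\{m_\nu\le c_k\}}\big)\le m_\nu^*\le m_\nu+\tfrac14\one_{\{m_{\nu-J_k}\le1/8\}},
$$
and the second follows from $\vartheta_k\le\frac18$. We average them over a $(k-1)$-block inside $[0,1]$. By \eqref{hk}, the shift by $J_k$ and the incomplete $k$-blocks cause errors $O(\delta_k)$. Since $m+\frac14\one_{\{m\le1/8\}}\le\max\{m,1-c_{k+1}\}$, we obtain
$$
c_k-C\delta_k\le\Pi_{k-1}v_k^*\le1-c_{k+1}+\Pi_{k-1}(\Pi_kv_k-1+c_{k+1})_++C\delta_k .
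$$
The incomplete $(k-1)$-block at the end of $[0,1]$ has measure $O(\delta_k)$. The lower bound and \eqref{rule2} now give the first of the following estimates, after a shift of the index. Inserting it into the upper bound gives the second:
\begin{equation}\label{means}
\|(\Pi_kv_k-1+c_{k+1})_+\|\lesssim k^2\delta_k,\qquad \|(c_{k+2}-\Pi_kv_k)_+\|\lesssim k^2\delta_k .
\end{equation}

On $\mathcal W_k$ we have $K_kv_k<c_{k+1}$. Chebyshev's inequality and \eqref{means} yield $|\mathcal W_k|\lesssim k^4\delta_k$. By \eqref{rule2}, the norms $\|v_{k-2}-v_k\|$ are summable. Thus $v_{2k}$ converges in $L^1$ to a function $v$, which takes only the values $0$ and $1$ because $|\mathcal N_k|\to0$. Then $\Pi_{2k}v_{2k}\to v$ as well, and \eqref{means} gives $\frac18\le v\le\frac78$. This is a contradiction.
\end{proof}

\subsection{Construction of the initial datum}

Put $\eps_n:=2^{-n}$, $w_0:=1$ and $w_n:=\frac14\eps_n^{21}w_{n-1}$, and define
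\begin{gather*}
a_n:=4\eps_n^{-6},\qquad P_n:=\frac{\eps_n^{18}}{w_n},\qquad L_n:=4\eps_n^{-48}w_n,\\
t_n:=106L_{n+1},\qquad d_n:=103L_n-\frac{a_n}{2P_n}.
\end{gather*}
The datum is the sum of layers $n\ge n_0$, where $n_0$ is a large absolute constant. Layer $n$ acts between the times $t_n$ and $t_{n-1}$. When $n$ is fixed, we omit it and write
$$
R:=t_n,\qquad w':=w_{n-1},\qquad a':=a_{n-1},\qquad P_*:=(\eps w)^{-1},\qquad b:=6\eps^{19}w .
$$
We shall use the relations
\begin{equation}\label{par}
\begin{gathered}
R\approx\eps^{-27}w\approx\eps^{21}L,\qquad PR\approx\eps^{-9},\qquad PL=4\eps^{-30},\qquad P_*b=6Pw=6\eps^{18},\\
w'=4\eps^{-21}w=\frac{\eps^3a}P,\qquad \frac aP=\eps^{24}L,\qquad \frac{P^2w}{a'}=\frac{16a}L .
\end{gathered}
\end{equation}
For the blocks of Subsection~\ref{rec} we take $h_k:=\frac13w_{4k+1}$ and $J_k:=\lceil d_{4k+2}/h_k\rceil+1$. Then $J_kh_k\lesssim\eps_{4k}^{57}h_{k-1}$, and \eqref{hk} holds.

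Each layer consists of one or two \emph{gates}. A gate is attached to a permutation $(i,j,l)$ of $(1,2,3)$ and has the coordinates
$$
\tau:=t-100L,\qquad\sigma:=x_i-x_l-100L,\qquad y:=x_j-x_l .
$$
Thus $y$ is constant on $i$-lines, $\sigma$ on $j$-lines, and $\sigma-y$ on $l$-lines. A gate has one or two \emph{windows}. A window is the set of $i$-lines with $y\in[y_0,y_0+w]$ and $x_l\in[0,1]$, so it has measure $w$. Each of its lines has a \emph{response} $\varphi_\ell:\R\to[1,2]$ with Lipschitz constant at most $1/\eps$. These objects are listed in the following table.
$$
\begin{array}{c|c|c|l}
n&(i,j,l)&y_0&\varphi_\ell(r)\\ \hline
4k+3&(1,2,3)&d_{n+1}&\Theta(r)\\ \hline
4k+2&(2,1,3)&d_{n+1}&\Theta(r)\\
&(3,1,2)&d_{n+1}-d_{n+2}&\Theta(r)\\ \hline
4k+1&(1,2,3)&d_{n+1}&\Theta(r)\\
&&-d_{n+1}-w_n&1+3\beta\one_{\mathcal B_k}(\ell)\,(2-\Theta(r))\\ \hline
4k&(2,1,3)&d_{n+1}&\Theta\big(1+\eps^{-1}(2+\beta-\beta\vartheta_k(x_3)-r)\big)
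\end{array}
$$
Here $\mathcal B_k$ is the set of $1$-lines for which $x_2+J_kh_k$ and $x_3$ lie in the same $k$-block. For each window we put the following beams into $f_0$.

\emph{The source.} For the $\iota$-th window of a gate, $\iota\in\{1,2\}$, the \emph{source lines} are the $j$-lines with $-\iota b<\sigma<-(\iota-1)b$ and $x_l\in[0,1]$. Let $\bar y(\sigma)$ map this $\sigma$-interval affinely onto $(y_0-w,y_0+2w)$. On a source line we set
\begin{equation}\label{null1}
\xi:=\tau-L-(y-\bar y),\qquad\eta:=\tau-L+(y-\bar y).
\end{equation}
At $t=0$ we prescribe $f^+=P_*$ for $\xi\in[0,L]$ and $f^-=P_*$ for $\eta\in[0,L]$.

\emph{The control beam.} On a window line $\ell$ we set
\begin{equation}\label{null2}
\xi:=\tau-L-\sigma,\qquad\eta:=\tau-7L+\sigma .
\end{equation}
At $t=0$ we prescribe $f^-=B'(\eta)$ for $\eta\in[0,L]$, where
\begin{equation}\label{control}
B(\eta):=P\eta+a\lambda(\eta),\qquad\lambda'=\frac{16}{L\,\varphi_\ell(\lambda-1)},\qquad\lambda(0)=0 .
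\end{equation}

The source is designed to inject a beam of density $P$ into the window, behind the particles sent there by the previous layer. The number of those particles determines where the injected beam and the control beam annihilate.

Layer $n$ lies within distance $O(L)$ of the segment in Theorem~\ref{T1}. Its densities are at most $P_*$ and its mass is $O(\eps^{-30}w)$. The $p$-th power of its $L^p$ norm is therefore $O(\eps^{-31}w^{2-p})$ for $1\le p<2$. Since $w_n\le2^{-10n^2}$, the datum $f_0$ has the stated support, integrability and boundedness.

We record the geometry of the construction. Let $\rho(x):=\max_{\alpha,\alpha'}|x_\alpha-x_{\alpha'}|$. We call $\{\rho(x)\le t\}$ \emph{the cone}. A characteristic which enters the cone stays in it. On a line $\ell$, the difference $x_\alpha-x_{\alpha'}$ of the two transversal coordinates is constant, and its modulus is $|\ell|:=\min_\ell\rho$. The \emph{zone} of a gate is the set $\{|\sigma|,|y|\le5L\}$. The cone is contained in $\{\sigma\le\tau\}$, and within the zone it equals $\{\sigma+y_-\le\tau\}$. In the zone, every difference of coordinates is within $10L$ of its value at the point $100Le_i$. These observations give the following facts.
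\begin{itemize}
\item[(G1)] No line meets two zones of the same layer. A line with $|\ell|\le R$ which meets a zone is an $i$-line with $|y|\le R$.
\item[(G2)] The source lines of layer $n$ have $|\ell|\in[99L_n,100L_n]$, and its window lines have $|\ell|\in[102L_{n+1},104L_{n+1}]$. Thus each line carries at most one pair of source beams or one control beam, and $f_{0,j}^+f_{0,j}^-=0$. Moreover, $|\bar y|\le R-2w$.
\item[(G3)] Under free transport, the source beams are outside the cone for $\tau<-2b$ and inside it for $\tau\ge2L$. The two beams on a source line overlap only inside the cone. The control beams are outside the cone for $\tau\le3L$ and inside it for $\tau\ge5L$.
\end{itemize}

\subsection{The mass balance in the cone}

From now on we assume that $f$ is a solution on some $[0,T]$ with this datum. Let $f^\circ$ be the free transport of $f_0$, and let $M(t)$ be the mass of $f^\circ(t)$ in $\{\rho\le t\}$. We define
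$$
u(t,\ell):=\max_{\ell\cap\{\rho\le t\}}U(t,\cdot),\qquad E(t):=M(t)-\int u(t,\ell)\dd\ell,
$$
with $u(t,\ell):=0$ if $|\ell|>t$. The function $u$ is nonnegative and nondecreasing in $t$.

\begin{lem}\label{L4}
Outside the cone we have $f=f^\circ$, and hence $q_j=0$. Moreover, $E(t)\ge0$ for $t<T$.
\end{lem}

\begin{proof}
For $\delta>0$, the weight $\psi:=\min\{1,(\rho-t-\delta)_+\}$ is nonincreasing along all characteristics. On its support, $f^\circ$ is bounded and $f_j^{\circ+}f_j^{\circ-}=0$ by (G2) and (G3). Therefore, on this support,
$$
(\p_t\pm\p_{x_j})(f_j^{\circ\pm}-f_j^\pm)_+\le2f_j^{\circ\pm}f_j^\mp\le C_\delta|f_j^\mp-f_j^{\circ\mp}| .
$$
We add twice the sum of these inequalities to the conservation of mass for $f-f^\circ$. Since $|r|=r+2r_-$, this gives
$$
\sum_{j,\pm}(\p_t\pm\p_{x_j})|f_j^\pm-f_j^{\circ\pm}|\le2C_\delta\sum_{j,\pm}|f_j^\pm-f_j^{\circ\pm}| .
$$
Testing with $\psi$ and using Gronwall's lemma proves the first claim. In particular, $f(t)$ also has mass $M(t)$ in $\{\rho\le t\}$.

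Suppose that $\ell\cap\{\rho\le t\}=[s_-,s_+]$ is nonempty. To the right of $s_+$ the function $\rho$ has slope one, so a particle moving to the right there never enters the cone. By (G3), $f^{\circ+}(t)$ vanishes for $s>s_+$. Likewise, $f^{\circ-}(t)$ vanishes for $s<s_-$. As $U(t,\mp\infty)=\int_\ell f_0^\pm$, we obtain $U(t,s_\mp)=\int_{s_-}^{s_+}f^{\circ\pm}(t)$. Hence
$$
2u(t,\ell)\le U(t,s_-)+U(t,s_+)+\int_{s_-}^{s_+}|\p_sU|\le\int_{s_-}^{s_+}(f^{\circ+}+f^{\circ-}+f^++f^-)\dd s .
$$
Integration over all lines gives $\int u\dd\ell\le M(t)$.
\end{proof}

We now fix a large $n$ with $t_{n-1}<T$. By (G3), $M(t_n)$ is the total mass of the layers $n+1,n+2,\dots$, and so
\begin{equation}\label{mu}
\mu:=E(t_n)+w\le M(t_n)+w\lesssim\eps^{-9}w .
\end{equation}
Let $m_s$ and $m_c$ be the total masses of the source beams and of the control beams of layer~$n$. If the layer has two gates, all sums and integrals below extend over both. By (G1), no line is counted twice.

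\subsection{Estimates for the sources}

On each source line we apply Lemma~\ref{L1} with the coordinates \eqref{null1} and with both starting segments in $\{t=0\}$. Here $A=P_*\xi$, $B=P_*\eta$, $\gamma=P_*$ and $\Lambda=1$. We regard the resulting functions $G,G^0$ as functions $G_s,G_s^0$ of $(t,x)$, and we put $Y_s:=\int Y\dd\ell<\infty$. The lemma gives
\begin{equation}\label{Gs}
\tfrac14m_s-Cb+Y_s\le\|G_s\|\le\tfrac12m_s,\qquad\|G_s-\hat f^+\hat f^-\|+\|G_s-G_s^0\|\lesssim b+Y_s .
\end{equation}
Since $G_s\le q_j$, this function vanishes outside the cone. It is therefore supported in
$$
-2b\le\sigma\le0,\qquad-2b\le\tau\le2L,\qquad|y|\le2L+R .
$$
For $|y|\le R$ it vanishes unless $\tau\ge L-2R$.

Consider the $i$-lines and $l$-lines which cross $\{\sigma=0\}$ at a point with $|y|\le3L$. Each of these two families covers the support of $G_s$, and $G_s\le S$ on its lines. We apply Lemma~\ref{L2} on them with $W=2b$. By \eqref{trace}, the integral of $G_s$ over a time strip of duration $6b$ is at most $CbP_*(1+P_*b)\lesssim\eps^{18}$. Since $\hat f^\pm\le P_*$, the corresponding integral of $\hat f^+\hat f^-$ is $O(\eps^{36})$. We split the inner integral in the definition of $Z$ accordingly and use Fubini's theorem to get
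\begin{equation}\label{Zs}
\int Z\dd\ell\lesssim\eps^{36}\|G_s\|+\eps^{18}\|G_s-\hat f^+\hat f^-\|\lesssim w+\eps^{18}Y_s .
\end{equation}

We write $V$ and $g$ as functions of $\tau$. On the $i$-lines with $|y|\le R$, we use \eqref{esc} on the interval $2R\le\tau\le3L$. The maximum defining $u(t_n,\ell)$ is attained where $|x_i-x_l|\le R$, so \eqref{mono} gives
$$
X_0:=V(2R)-u(t_n,\ell)\ge0 .
$$
On the remaining lines of the two families we have $u(t_n,\ell)=0$ by (G1). There we use the interval $-L\le\tau\le3L$ and put $X_0:=0$. Let $t_*$ be the time at which $\tau=3L$. In all cases the point $(t_*,s_0)$ lies in the cone, and hence
\begin{equation}\label{inc}
u(t_*,\ell)\ge u(t_n,\ell)+\int_\ell\int G_s\dd t-Z+X+X_0 .
\end{equation}

On the source lines, $u(t_n,\ell)=0$ and $u(t_*,\ell)\ge P_*L$, which contributes $\frac12m_s$ in total. On all other lines $u$ does not decrease. By (G3), $M(t_*)=M(t_n)+m_s$. Thus Lemma~\ref{L4} yields
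$$
0\le E(t_*)\le E(t_n)+\tfrac12m_s-2\|G_s\|+\int(Z-X-X_0)\dd\ell .
$$
We insert \eqref{Gs} and \eqref{Zs} and absorb the term $C\eps^{18}Y_s$. The result is
\begin{equation}\label{source}
Y_s+\int(X+X_0+Z)\dd\ell+\|G_s-G_s^0\|\lesssim\mu .
\end{equation}

We draw two conclusions from the explicit formula
$$
G_s^0=P_*^2\,\kappa\big(2P_*(y-\bar y)\big)\one_{\{L+|y-\bar y|\le\tau\le2L-|y-\bar y|\}} .
$$
First, the mass of $G_s^0$ in $\{|y|>R-w\}$ is $O(m_se^{-2/\eps})=O(w)$. Let $\mathcal A$ consist of the source lines and of the $i$-lines and $l$-lines crossing $\{\sigma=0\}$ with $|y|\le R$. By \eqref{Gs}, \eqref{inc} and \eqref{source},
\begin{equation}\label{account}
\int_{\mathcal A}u(t_*,\ell)\dd\ell\ge m_s-C\mu .
\end{equation}

Second, on a window line let $g^0(\tau):=\int G_s^0(\tau+\sigma,\sigma)\dd\sigma$. This function vanishes outside $[L,2L+2b]$. Changing the variable from $\sigma$ to $\bar y$, we see that the source of this window contributes at most $\frac b{3w}\cdot\frac{P_*}2=P$. For $L+3w\le\tau\le2L-3w$ it contributes at least $P(1-2e^{-2/\eps})$. The source of a second window contributes at most $Pe^{-2/\eps}$. Hence $\|g^0-P\one_{[L,2L]}\|\lesssim1$.

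On a window line, let $A(\xi)$ and $f^+_{\rm in}(\xi)$ be the values of $U$ and $f^+$ at $\tau=L+\xi$, $\sigma=0$. Combining the last estimate with \eqref{esc2} and \eqref{source}, we find
\begin{equation}\label{inj}
\int_{\rm windows}\Big(|A(0)-u(t_n,\ell)|+\int_0^L|A'-P|+(P-f^+_{\rm in})_+\dd\xi\Big)\dd\ell\lesssim\mu .
\end{equation}

\subsection{Estimates for the control beams}

Fix a window line. We divide $[0,L]$ into intervals $I$ of length $R$, the last one possibly shorter. We call $I$ good if $\int_IA'\le2P|I|$. Let $\gamma:=\min\{f^+_{\rm in},P\}$ on the good intervals and $\gamma:=0$ on the others. On the latter, $P|I|\le\int_I|A'-P|$. Hence \eqref{inj} shows that
\begin{equation}\label{omega}
\omega(\ell):=1+|A(0)-u(t_n,\ell)|+\int_0^L|A'-P|+(P-\gamma)\dd\xi
\quad\text{satisfies}\quad\int_{\rm windows}\omega\dd\ell\lesssim\mu .
\end{equation}

We apply Lemma~\ref{L1} with the coordinates \eqref{null2}, with the first starting segment in $\{\sigma=0\}$, and with $B$ from \eqref{control}. This is permitted by (G2) and because $\gamma\le f^+_{\rm in}\le A'$. We have $\Lambda\lesssim\omega+u(t_n,\ell)+a$, so Lemma~\ref{L4} and \eqref{mu} give $\int\Lambda\dd\ell\lesssim\eps^{-9}w$. As before, we obtain functions $G_c,G_c^0$ of $(t,x)$ and a number $Y_c:=\int Y\dd\ell$. The function $G_c\le q_i$ vanishes outside the cone, so it is supported in
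$$
0\le\sigma\le4L,\qquad|y|\le R,\qquad0\le\tau\le5L .
$$
Its part $f^+\hat f^-$ is supported in $\{\sigma\ge\frac52L\}$.

Let $\mathcal A'$ consist of the $j$-lines and $l$-lines which cross $\{y=-R\}$ with $0<\sigma\le4L$. This family is disjoint from $\mathcal A$, because its $j$-lines have $\sigma>0$ and its $l$-lines have $\sigma-y>R$. Its $j$-lines cover the support of $G_c$, and its $l$-lines cover that of $f^+\hat f^-$. By \eqref{low},
\begin{equation}\label{Gc}
\int_{\mathcal A'}\int_\ell\int G_c\dd t\dd\ell\ge\|G_c\|+\|f^+\hat f^-\|\ge m_c+Y_c-C\eps^{-9}w .
\end{equation}

We use Lemma~\ref{L2} on these lines with $W=2R$. Applying \eqref{trace} on each good interval separately, we get $\int G_c\dd t\lesssim P(1+PR)$ over any time interval of length $6R$, at every point. A line of $\mathcal A'$ meets the windows of its gate in a set of length at most $2w$. Hence the integral of $G_c$ over a time strip of duration $6R$ is at most $CPw(1+PR)\lesssim\eps^9$, and
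$$
\int_{\mathcal A'}Z\dd\ell\lesssim\eps^9\|G_c\|\lesssim\eps^9PLw=w' .
$$
At the time $t_{n-1}$ we have $\tau=6L$, and the points $s_0$ lie in the cone. Thus \eqref{esc} gives
$$
X_1:=u(t_{n-1},\ell)-\int_\ell\int G_c\dd t+Z\ge0\qquad\text{on }\mathcal A' .
$$
By (G3), $M(t_{n-1})=M(t_n)+m_s+m_c$. Using \eqref{account} on $\mathcal A$, \eqref{Gc} on $\mathcal A'$, and $u\ge0$ elsewhere, we arrive at
\begin{equation}\label{budget}
E(t_{n-1})+Y_c+\int_{\mathcal A'}X_1\dd\ell\lesssim M(t_n)+\mu+\eps^{-9}w+w'\lesssim w' .
\end{equation}

All terms on the left are nonnegative, and we have used nothing about the earlier layers except their total mass. So \eqref{budget} holds for every large $n$. Applied to layer $n+1$, it improves \eqref{mu} to
\begin{equation}\label{mu2}
\mu\lesssim w .
\end{equation}
Moreover, \eqref{close} gives $\|G_c-G_c^0\|\lesssim w'$. We also have $|\gamma B'-P^2|\le(P-\gamma+16a/L)B'$. On each window line, $G_c^0$ therefore differs from $P^2\kappa(A-B)\one_\square$ by $O(\omega+a)$ in $L^1$. Define
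$$
H(x):=\frac{16a}L\int\kappa(A-B)\one_\square\dd t
$$
for $x$ on a window line and in the zone of its gate, and $H:=0$ elsewhere. Put $r_n(\ell):=u(t_n,\ell)/a_n$. Dividing the preceding estimates by $a'$ and using \eqref{par}, we conclude that
\begin{equation}\label{out}
\int_{\mathcal A'}\Big|r_{n-1}(\ell)-\frac1w\int_\ell H\Big|\dd\ell\lesssim\eps^6w' .
\end{equation}

\subsection{Identification of the output of a layer}

Define $\Phi_n(x):=\varphi_\ell(r_n(\ell))$ if $x$ lies on a window line $\ell$ of layer $n$ and in the zone of its gate. Put $\Phi_n:=0$ elsewhere.

\begin{lem}\label{L5}
For all large $n$ and every window $\mathcal O$ of layer $n-1$,
\begin{equation}\label{layer}
\int_{\mathcal O}\Big|r_{n-1}(\ell)-\frac1{w_n}\int_\ell\Phi_n\Big|\dd\ell\lesssim\eps_n^2w_{n-1}.
\end{equation}
\end{lem}

\begin{proof}
By the table, $\mathcal O\subset\mathcal A'$. Within the zones, its lines meet the window lines of layer $n$ only at points with
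$$
x_i-x_l=d_n+s,\qquad|s|\le2w' .
$$
Fix a window line $\ell$ of layer $n$ and write $r=r_n(\ell)$, $\varphi=\varphi_\ell$. By \eqref{omega}, $A(\xi)=ar+P\xi+\alpha(\xi)$, where $\sup|\alpha|\le\omega$ and $\int|\alpha'|\le\omega$. At the above points $\xi-\eta=a/P-2s$, and so
$$
D:=A-B=a(r+1-\lambda)-2Ps+\alpha,\qquad a\lambda'=\alpha'-\p_tD .
$$
By \eqref{control}, $H=\int\varphi(\lambda-1)\,a\lambda'\,\kappa(D)\dd t$. The integral extends over the times with $0\le\eta\le L-a/P+2s$. Since $P|s|\le2\eps^3a$, the Lipschitz bound for $\varphi$ gives
$$
\varphi(\lambda-1)=\varphi\Big(r-\frac{2Ps}a\Big)+O\Big(\frac{|D|+\omega}{\eps a}\Big),\qquad\varphi\Big(r-\frac{2Ps}a\Big)=\varphi(r)+O(\eps^2).
$$
Let $\chi:=-\int\kappa(D)\p_tD\dd t$. This is the integral of $\kappa$ from the final to the initial value of $D$, so $|\chi|\le1$. We obtain
$$
|H-\chi\varphi(r)|\lesssim\eps^2+\int\Big(|\alpha'|+\frac{|D|+\omega}{\eps L}\Big)\kappa(D)\dd t .
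$$
We integrate in $s$ and pass to the variables $(\xi,\eta)$. Since $\p_\eta D=-B'\le-P$ and $1/P=\frac14\eps^3w'$, this yields
$$
\int_{|s|\le2w'}|H-\chi\varphi(r)|\dd s\lesssim\eps^2w'+\frac\omega{\eps P}\lesssim\eps^2w'\omega .
$$
By \eqref{omega}, \eqref{mu2}, \eqref{out} and Fubini's theorem, \eqref{layer} holds with $\chi\Phi_n$ in place of $\Phi_n$.

It remains to remove $\chi$. We have $\frac1w\int_\ell\chi\Phi_n\le4$, so $\int_{\mathcal O}(r_{n-1}-4)_+\dd\ell\lesssim\eps^2w'$. We apply this to the preceding layer and use \eqref{omega} and \eqref{mu2}. It follows that $r\le5$ and $\omega\le a/4$ on all window lines of layer $n$, except for a set of measure $O(\eps^2w)$. The exceptional lines contribute $O(\eps^2w')$ to \eqref{layer}. On the other lines, $\lambda$ increases from $0$ to at least $7$ during the time integration. Hence $D$ starts above $a/2$ and ends below $-a/2$, and $\chi=1+O(e^{-a/2})$.
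\end{proof}

\subsection{Conclusion of the proof}

The gate of layer $4k+4$ has a single window, whose lines are parametrised by $y\in[y_0,y_0+w_{4k+4}]$ and $z=x_3\in[0,1]$. For large $k$ we define
$$
1+v_k(z):=\frac1{w_{4k+4}}\int\varphi_\ell\big(r_{4k+4}(\ell)\big)\dd y\qquad(0\le z\le1),
$$
and we extend $v_k$ by zero. Then $0\le v_k\le1$. We follow this function through four layers by means of Lemma~\ref{L5}.

We write $r\simeq\tilde r$ on a window if the mean of $|r-\tilde r|$ over its lines is $O(\delta_k^4)$. Note that $\eps_{4k}=\delta_k^2$. The responses of the layers $4k+3$, $4k+2$ and $4k+1$ have Lipschitz constant at most one, so the errors simply add up. The ends of the interval $[0,1]$ affect only a fraction $O(t_{4k+1})=O(\delta_k^4)$ of the lines.

On the window of layer $4k+3$ we have $r_{4k+3}\simeq1+v_k(x_3)$. Integration along $2$-lines and $3$-lines gives, on the two windows of layer $4k+2$,
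$$
r_{4k+2}\simeq1+v_k(x_3)\qquad\text{and}\qquad r_{4k+2}\simeq1+\tilde v_k(x_2),
$$
respectively. Here $\tilde v_k(x_2)$ is the mean of $v_k$ over $x_2-d_{4k+4}-[0,w_{4k+3}]$. Both expressions are constant along $1$-lines. Hence the same two formulas hold for $r_{4k+1}$ on the two windows of layer $4k+1$.

A window line of layer $4k$ crosses both of these windows. In the second one, $x_3-x_2$ runs through $[d_{4k+2},d_{4k+2}+3h_k]$. By the choice of $J_k$, this range contains the whole $k$-block selected by $\mathcal B_k$. Therefore
$$
r_{4k}\simeq2+v_k(x_3)+\beta\big(1-K_k\tilde v_k(x_3)\big).
$$
We may replace $\tilde v_k$ by $v_k$, because
$$
|K_k\tilde v_k-K_kv_k|\lesssim\frac{d_{4k+4}+w_{4k+3}}{h_k}\lesssim\eps_{4k}^{15}.
$$
Thus $2+\beta-\beta\vartheta_k-r_{4k}\simeq F_k[v_k]$. We apply the response of layer $4k$, whose Lipschitz constant is $\delta_k^{-2}$, and average over $y$. This gives \eqref{recursion} for all large $k$, contrary to Lemma~\ref{L3}. Theorem~\ref{T1} is proved.

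\section{Dense sets of data and further models}\label{S:4}

We now consider a finite set $\mathcal V\subset\R^3$ of velocities and the system
\begin{equation}\label{DVM}
\p_tf_v+v\cdot\nabla f_v=\sum_{v_*,v',v_*'\in\mathcal V}\Gamma_{vv_*}^{v'v_*'}\big(f_{v'}f_{v_*'}-f_vf_{v_*}\big),\qquad v\in\mathcal V .
\end{equation}
The coefficients are nonnegative and have the usual symmetries. They vanish unless the collision conserves momentum and energy. Solutions are defined as in Definition~\ref{D}, with local conservation of mass, momentum and energy.

\begin{thm}\label{T2}
Assume that $\mathcal V$ contains $\pm e_1,\pm e_2,\pm e_3$, that the collisions between these three pairs have equal positive rates, and that $|v|>1$ for all other $v\in\mathcal V$. Let $1\le p<2$ and $\delta>0$, let $g\in L^p_{\rm loc}$ be nonnegative, and let $\mathcal U$ be an open ball. Then there is $g_0\ge0$ with $g_0=g$ outside $\mathcal U$ and $\|g_0-g\|_{L^p}<\delta$ for which \eqref{DVM} has no solution on any time interval. The same holds on the torus.
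\end{thm}

The hypothesis covers \eqref{B} itself and the fourteen-velocity model of Cabannes~\cite{Ca}, in which the vectors $(\pm1,\pm1,\pm1)$ are added. It also covers the truncations to balls of the face-centred cubic lattice $\{v\in\mathbb Z^3:v_1+v_2+v_3\text{ odd}\}$, with positive rates of cubic symmetry. The function $g$ may be a constant equilibrium.

\begin{proof}
Multiplying $f$ by a constant, we may assume that the rates between the three pairs are those of \eqref{B}. We may also assume that $\mathcal U$ is centred at the origin. Choose $B(0,r)\subset\mathcal U$ with $\|g\|_{L^p(B(0,r))}<\delta/2$. Let $f_0$ be the datum of Theorem~\ref{T1}, extended by zero to the other velocities. For large $N$, the function $Nf_0(Nx)$ is supported in $B(0,r/4)$ and has $L^p$ norm $N^{1-3/p}\|f_0\|_{L^p}<\delta/2$. Let $g_0$ equal this function in $B(0,r)$ and equal $g$ elsewhere.

Suppose that $f$ is a solution with datum $g_0$. Mass travels with speed at most $\max_{\mathcal V}|v|$, so for a short time $f$ vanishes near the sphere $|x|=r/2$. Thus $f\one_{B(0,r/2)}$ is a solution on $\R^3$ with datum $Nf_0(Nx)$. For this solution, the conserved quantity $\sum_v(|v|^2-1)\int f_v\dd x$ is zero. Hence all components with $|v|>1$ vanish. By conservation of energy, two particles of speed one can only be scattered into particles of speed one. The six remaining components therefore solve \eqref{B}--\eqref{cons}. This system is invariant under $f\mapsto Nf(Nt,Nx)$, so we have a contradiction with Theorem~\ref{T1}. The argument is local and applies equally on the torus.
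\end{proof}

\appendix

\section{An auxiliary proposition}\label{AP}

We justify the use of the potential for solutions whose collision terms are not assumed to be integrable.

\begin{lem}\label{LA}
Let $f$ be a solution of \eqref{B}--\eqref{cons} with compactly supported datum. On almost every line, $S$ and $f^+f^-$ belong to $L^1((0,t)\times\R)$ for all $t<T$, and there is a continuous function $U\ge0$ satisfying \eqref{U} and \eqref{mono}. It is absolutely continuous on every horizontal, vertical and characteristic segment, with the derivatives given by \eqref{U}.
\end{lem}

\begin{proof}
The solution is compactly supported. We put
$$
U(t,s):=\int_\R f_0^++\int_{-\infty}^s(f^--f^+)(t,s')\dd s' .
$$
Integrating the conservation of momentum and using continuity at $t=0$, we get $U(t,s)=U(0,s)+\int_0^t(f^++f^-)\dd t'$ almost everywhere. Thus, on almost every line, $U$ belongs to $W^{1,1}_{\rm loc}$, is nonnegative, and is nondecreasing in time. For almost every $t$ we have $f^\pm(t)\in L^1(\R)$, and then $U$ is bounded on $(0,t)\times\R$.

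Along almost every characteristic, $U$ and $f^\pm$ are absolutely continuous, with derivatives $2f^\mp$ and $S-2f^+f^-$. The product rule gives the last identity in \eqref{U}. By Tonelli's theorem,
$$
\int_0^t\!\!\int_\R S\le\int_\R(e^Uf^+)(t)\dd s<\infty,\qquad2\int_0^t\!\!\int_\R f^+f^-\le\int_\R f_0^++\int_0^t\!\!\int_\R S .
$$
We may therefore define
$$
\tilde U(t,s):=\int_{s-t}^\infty f_0^++\int_{-\infty}^{s+t}f_0^-+\int_0^t\int_{|s'-s|<t-t'}(S-2f^+f^-)\dd s'\dd t' .
$$
This function is continuous. By Fubini's theorem and the integral identity in Definition~\ref{D}, it is absolutely continuous on the stated segments, with the stated derivatives. It has the same initial values and the same time derivative as $U$, so it is a representative of $U$. Finally, \eqref{mono} holds because $(\p_t\pm\p_s)\tilde U=2f^\mp\ge0$.
\end{proof}

\end{document}
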